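\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm, hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hL}{h_{\mathrm{Liou}}}
\newcommand{\hT}{h_{\mathrm{top}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Ricci flow can decrease the Liouville entropy of Anosov surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that Manning's question on the monotonicity of the Liouville entropy along the Ricci flow has a negative answer for Anosov metrics. Counterexamples exist in every conformal class of every closed oriented surface of genus at least $2$, with curvature between $-1-\epsilon$ and $\epsilon$.
\end{abstract}

\maketitle

Let $(M,g)$ be a closed oriented surface of genus at least $2$, with curvature $K$ and average curvature $\bar K$. The normalized Ricci flow
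\[
\partial_\tau g_\tau = -2(K-\bar K)g_\tau
\]
starting from $g$ preserves the area and the conformal class, and converges to a metric of constant curvature \cite{Hamilton}. We call $g$ \emph{Anosov} if its geodesic flow is Anosov. We write $\hT$ for the topological entropy of that flow, and $\hL$ for the entropy of the Liouville measure. By Katok \cite{Katok}, Anosov metrics satisfy
\[
\hL \leq \sqrt{-\bar K} \leq \hT,
\]
with equality in constant curvature. One may thus expect the Ricci flow to move both entropies monotonically towards the middle term.

Manning \cite{Manning} proved this for $\hT$ in negative curvature. His argument applies to all Anosov metrics (see \S\ref{sec:top}), although monotonicity can fail for other surfaces, as Jane showed \cite{Jane}. Manning also asked whether $\hL$ is monotone \cite[Question 3]{Manning}. The best result we know of is due to Butt, Erchenko, Humbert and Mitsutani \cite{BEHM}: $\hL$ increases when the curvature is negative and $1/6$-pinched. We prove that for Anosov metrics the answer is no.

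\begin{theorem}\label{thm:main}
Let $(M,g_{\mathrm{hyp}})$ be a closed oriented hyperbolic surface, and let $\epsilon,A>0$. There is $\phi\in C^\infty(M)$ with $\|\phi\|_{C^1}<\epsilon$ such that $g=e^{2\phi}g_{\mathrm{hyp}}$ is Anosov, has curvature $-1-\epsilon\leq K\leq\epsilon$, and satisfies
\[
\frac{d}{d\tau}\Big|_{\tau=0} \hL(g_\tau) < -A
\]
along the normalized Ricci flow.
\end{theorem}

So the entropy first goes down, and later climbs to its maximal value. Our examples have some positive curvature, and we do not decide Manning's question for negatively curved metrics that are not $1/6$-pinched. What the theorem shows is that the pinching constant cannot be taken below $0$, by any amount, in any conformal class.

Let us describe the mechanism. The entropy is the average of the unstable solution $u$ of the Riccati equation. Its derivative is an average with weight $1/(u-s)$, where $s$ is the stable solution. We bring $u$ and $s$ close to a tangency along some geodesic. Since $u-s\geq 0$, it vanishes at least to second order at a tangency. The space of geodesics has dimension $2$, so the integral of $1/(u-s)$ diverges there, and the sign of the derivative is decided along the degenerate geodesics alone. We then arrange that sign with three small bumps of curvature. The middle one is hidden by the other two as far as conjugate points are concerned, but it diffuses faster.

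Some ingredients are borrowed. The differentiability of $\hL$ is due to Knieper and Weiss \cite{KW} and Contreras \cite{Contreras}, and Proposition \ref{prop:derivative} is a variant, for Anosov metrics, of \cite[Theorem D]{BEHM}. We prove it by linearizing the Riccati equation and keeping only the average of the solution, as is done for periodic forcing in \cite[\S 2]{GB}. Anosov metrics with strong focusing go back to Gulliver \cite{Gulliver}. Changing the curvature in a thin strip along a geodesic is familiar from Franks-type lemmas, see \cite{CP}.

\section{An inequality for three bumps}

Let $E$ be the plane of solutions of $\ddot\zeta=\zeta$.

\begin{lemma}\label{lem:bumps}
There is $\Phi(t,\zeta)\in C_c^\infty((0,\infty)\times\R)$ such that, with $\Psi=\Phi_{\zeta\zeta}$, the function
\[
\mathcal R(\zeta)=\int e^{-2t}\,\Psi(t,\zeta(t))\,dt,\qquad \zeta\in E,
\]
satisfies $\mathcal R(0)<0$ and $\mathcal R(\zeta)>\mathcal R(0)$ for $\zeta\neq0$, while
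\begin{equation}\label{eq:bad-sign}
\int e^{-2t}\,\Psi_{\zeta\zeta}(t,0)\,dt<0.
\end{equation}
\end{lemma}

\begin{proof}
Take an even $\psi\in C_c^\infty(\R)$ with integral zero, such that $\psi(0)=-1$, $\psi''(0)>0$ and $\psi>-1$ away from $0$. Then $\psi=\vartheta''$ with $\vartheta$ compactly supported. Writing $\mu(y)=\min(y^2,1)$, we have $c\mu\leq\psi+1\leq C\mu$ for some $0<c\leq C$. Choose $T$ so large that $\beta=1/\cosh T$ satisfies $3C\beta^2<c$. Let $\omega\geq0$ be smooth, supported in $[1,2]$, with integral $1$, and put
\[
\Phi=e^{2t}\Big[\big(\omega(t)+\omega(t-2T)\big)\vartheta(\zeta)-3\beta^4\omega(t-T)\vartheta(\zeta/\beta)\Big].
\]
The integral in \eqref{eq:bad-sign} equals $(2-3)\psi''(0)<0$, and $\mathcal R(0)=-2+3\beta^2<0$.

For $\zeta\in E$, set $y_1=\zeta(t)$ and $y_2=\zeta(t+2T)$. Then $\zeta(t+T)/\beta=(y_1+y_2)/2$, so
\[
\mathcal R(\zeta)=\int\omega(t)\Big[\psi(y_1)+\psi(y_2)-3\beta^2\psi\Big(\frac{y_1+y_2}{2}\Big)\Big]dt.
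\]
Since $\mu((y_1+y_2)/2)\leq\mu(y_1)+\mu(y_2)$, we get
\[
\mathcal R(\zeta)-\mathcal R(0)\geq(c-3C\beta^2)\int\omega(t)\big(\mu(y_1)+\mu(y_2)\big)dt,
\]
which is positive for $\zeta\neq0$.
\end{proof}

Note also that $\mathcal R(\zeta)\to0$ as $\zeta\to\infty$ in $E$, because the time spent by the graph of $\zeta$ in the support of $\Psi$ tends to $0$.

\section{A model Riccati equation and its critical potentials}\label{sec:model}

We first solve the problem in a model, which describes the geodesics in a thin strip. A \emph{potential} is a function $P(t,\xi)\in C_c^\infty(\R^2)$. We fix $L$ such that $P$ is supported in the square $(-L,L)^2$, and set
\[
k=1+P_{\xi\xi},\qquad X=\partial_t+p\,\partial_\xi+(\xi+P_\xi)\,\partial_p.
\]
The trajectories of $X$ solve $\ddot\xi=\xi+P_\xi$, with $p=\dot\xi$. We label them by $z=(z_1,z_2)\in\R^2$, where $\xi=z_1e^t+z_2e^{-t}$ for $t\leq-L$. At any fixed time, $d\xi\,dp=2\,dz$. A trajectory that leaves the square never comes back to it.

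Along each trajectory, let $Y_\pm$ solve $\ddot Y=kY$, with $Y_+=e^t$ for $t\leq-L$ and $Y_-=e^{-t}$ for $t\geq L$. The Wronskian
\[
W(z)=\tfrac12\big(\dot Y_+Y_--Y_+\dot Y_-\big)
\]
is a smooth function of $z$. For $t\geq L$, the difference $Y_+-We^t$ is a multiple of $e^{-t}$.

We say that $P$ is \emph{disconjugate} if $Y_+>0$ at all times on all trajectories. Then $W\geq0$, so $Y_-/Y_+$ is non-increasing, and $Y_->0$ too. A disconjugate potential is \emph{admissible} if $W>0$ everywhere, and \emph{critical} otherwise. These notions are invariant under $t\mapsto-t$ and $\xi\mapsto-\xi$.

For disconjugate $P$, the functions $u=\dot Y_+/Y_+$ and $s=\dot Y_-/Y_-$ are smooth in $(t,\xi,p)$. They solve $Xy+y^2=k$, and
\begin{equation}\label{eq:gap}
u-s=\frac{2W}{Y_+Y_-}.
\end{equation}
Differentiating the Riccati equation, we see that $w=u_p$ and $q=u_\xi+uu_p$ satisfy
\begin{equation}\label{eq:model-qw}
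Xq+3uq=k_\xi,\qquad Xw+uw=-q.
\end{equation}
Before a trajectory enters the square, $u=1$ and $q=w=0$. The same equations hold with $s$ in place of $u$, and after the trajectory leaves the square, $s=-1$ and its derivatives vanish.

When $|z|$ is large, the trajectory either misses the square, or crosses it with $|p|$ large in time $O(1/|p|)$. Hence
\begin{equation}\label{eq:large-z}
Y_\pm>0,\qquad W\to1,\qquad u\to1,\qquad s\to-1\qquad\text{as }|z|\to\infty.
\end{equation}
This is uniform in $P$ as long as $L$, $P_\xi$ and $P_{\xi\xi}$ are bounded. Among potentials supported in a given square, admissibility is therefore an open condition. A limit of admissible potentials has $Y_+\geq0$, hence $Y_+>0$. Consequently, \emph{on a continuous path starting from an admissible potential, the first non-admissible one is critical}.

The quantity that will play the role of the derivative of the entropy is the integral of
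\[
\frac{F}{u-s},\qquad\text{where}\qquad F=k_{\xi\xi}-\tfrac12k_\xi(u_p+s_p).
\]
It need not converge absolutely at large $p$. We handle this with the next lemma, which we state so that it also applies on the surface.

\begin{lemma}\label{lem:ibp}
Let $X$ be a vector field preserving a volume $dm$. Let $t,\xi$ be smooth functions and $p=X\xi$. Let $R\geq1$, and let $a$ be a function vanishing where $|p|\leq R$. Assume that on the set $\{|t|,|\xi|\leq L\}$,
\[
|Xt|+|X^2t|+|Xp|+\frac{|X^2p|}{1+|p|}+|a|+|Xa|+|X^2a|\leq C_0,
\]
and that $a$ has compact support in that set. Then for $G\in C_c^\infty((-L,L)^2)$,
\[
\Big|\int G_{\xi\xi}(t,\xi)\,a\,dm\Big|\leq C\int_{|t|,|\xi|\leq L,\ |p|\geq R}p^{-2}\,dm,
\]
where $C$ depends only on $C_0$ and $\|G\|_{C^2}$.
\end{lemma}

\begin{proof}
From $XG=pG_\xi+(Xt)G_t$ we get
\[
\int G_\xi\,a\,dm=-\int\Big[G\,X\Big(\frac ap\Big)+G_t\,\frac{(Xt)a}{p}\Big]dm.
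\]
Apply this twice. The resulting coefficients are $X(p^{-1}X(a/p))$, $(Xt)p^{-1}X(a/p)$, $X((Xt)a/p^2)$ and $(Xt)^2a/p^2$, and each is $O(p^{-2})$.
\end{proof}

Fix an even cutoff $\eta\in C_c^\infty((-2,2))$, equal to $1$ on $[-1,1]$. For admissible $P$, set
\[
I_R(P)=\int\eta(p/R)\,\frac{F}{u-s}\,dt\,d\xi\,dp.
\]
By \eqref{eq:model-qw} and \eqref{eq:large-z}, the functions $1/(u-s)$ and $(u_p+s_p)/(u-s)$ are bounded on the square for large $|p|$, together with two derivatives along $X$. Lemma \ref{lem:ibp}, with $G=P_{\xi\xi}$ and $G=P_\xi$, shows that $I(P)=\lim_{R\to\infty}I_R(P)$ exists, and that
\begin{equation}\label{eq:model-tail}
|I(P)-I_R(P)|\leq C/R\qquad\text{for }R\geq R_0.
\end{equation}
Here $C$ and $R_0$ depend only on $L$ and on $C^\infty$ bounds for $P$.

\begin{proposition}\label{prop:model}
For every $\epsilon>0$, there are admissible potentials $P_n$ with $-\epsilon\leq k\leq1+\epsilon$ and $I(P_n)\to-\infty$.
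\end{proposition}

For disconjugate $P$, define
\[
N(z)=\int Y_+Y_-F\,dt,
\]
the integral being taken along the trajectory $z$. The main step is the following.

\begin{lemma}\label{lem:critical}
There is a critical potential $P_*$ such that $N<0$ at every zero of $W$. It is a $C^\infty$ limit of admissible potentials, supported in a fixed square, with $-\epsilon\leq k\leq1+\epsilon$.
\end{lemma}

\begin{proof}
\emph{A first critical potential.} Choose an even $\vartheta_0\in C_c^\infty(\R)$ with
\[
-1-\epsilon/2=\vartheta_0''(0)\leq\vartheta_0''\leq\epsilon/2.
\]
Choose $\omega_0\in C_c^\infty((-\infty,0))$ with values in $[0,1]$, equal to $1$ on an interval of length greater than $\pi\sqrt{2/\epsilon}$. Put $P^0=\omega_0(t)\vartheta_0(\xi)$. For this potential, $\xi\equiv0$ is a trajectory, and $k=-\epsilon/2$ along it on that interval. So $Y_+$ vanishes somewhere. Therefore there is $\sigma_*\in(0,1]$ such that $\sigma P^0$ is admissible for $0\leq\sigma<\sigma_*$, and $\sigma_*P^0$ is critical.

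For small $\kappa>0$, pick $\sigma_\kappa<\sigma_*$ such that the Wronskian $W$ of $\sigma_\kappa P^0$ has minimum exactly $\kappa$. Let $z_\kappa$ be a minimum point and $\xi_\kappa$ its trajectory. As $\kappa\to0$ we have $\sigma_\kappa\to\sigma_*$. We restrict $\kappa$ to a sequence along which $z_\kappa$ converges to some $z_*$. For the potential $\sigma_\kappa P^0$ and $t\geq0$, write
\[
\xi=\xi_\kappa+\kappa\zeta_z,\qquad Y_+=W(z)e^t+\lambda(z)e^{-t}
\]
along the trajectory $z$, with $\zeta_z\in E$. For $\sigma_*P^0$ and $z_*$, the field $Y_+$ is positive and $W=0$. Hence $\lambda(z)\to\lambda_*>0$ as $(\kappa,z)\to(0,z_*)$.

\emph{Adding the bumps.} Take $\Phi$ from Lemma \ref{lem:bumps}, let $\alpha_*=2/(\lambda_*|\mathcal R(0)|)$, and for $0\leq\alpha\leq2\alpha_*$ set
\[
P^{\kappa,\alpha}=\sigma_\kappa P^0+\alpha\kappa^3\,\Phi\Big(t,\frac{\xi-\xi_\kappa(t)}{\kappa}\Big).
\]
We mark the objects attached to $P^{\kappa,\alpha}$ with a tilde. These potentials are supported in a fixed square, and $-\epsilon\leq\tilde k\leq1+\epsilon$ for small $\kappa$. By \eqref{eq:large-z}, the zeros of $\tilde W$ lie in a fixed compact set, to which we restrict $z$.

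The new term changes the force by $O(\kappa^2)$ and changes $k$ by $O(\kappa)$, and only for $t>0$. On bounded time intervals, trajectories thus move by $O(\kappa^2)$, and $\tilde Y_+=Y_++O(\kappa)$. Integrate
\[
\frac{d}{dt}\Big[\big(\dot{\tilde Y}_++\tilde Y_+\big)e^{-t}\Big]=(\tilde k-1)\,\tilde Y_+e^{-t}
\]
over $t\geq0$. This gives $\tilde W=W+O(\kappa)$. At points where $W(z)=O(\kappa)$, it gives more precisely
\begin{equation}\label{eq:W-expansion}
2\tilde W(z)=2W(z)+\alpha\kappa\big(\lambda(z)\mathcal R(\zeta_z)+O(\kappa)\big).
\end{equation}
At $z=z_\kappa$ we have $\zeta_z=0$, so $\tilde W(z_\kappa)=\kappa(1-\alpha/\alpha_*+o(1))$. There is therefore a first non-admissible parameter $\alpha_\kappa$, with $0<\alpha_\kappa\leq\alpha_*+o(1)$, and $P^{\kappa,\alpha_\kappa}$ is critical.

\emph{The sign of $N$.} For each $\kappa$, let $z$ be any zero of $\tilde W$ for this critical potential. Then $\kappa\leq W(z)=O(\kappa)$, and \eqref{eq:W-expansion} yields
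\[
\alpha_\kappa\,\lambda(z)\,\mathcal R(\zeta_z)\leq-2+o(1).
\]
All three factors are bounded, so none of them can approach $0$. As $\mathcal R$ vanishes at infinity, $\zeta_z$ is bounded. It follows that $z\to z_*$ and $\lambda(z)\to\lambda_*$. Since $\alpha_\kappa\leq\alpha_*+o(1)$, every limit point $\zeta$ of $\zeta_z$ satisfies $\mathcal R(\zeta)\leq\mathcal R(0)$. By Lemma \ref{lem:bumps}, $\zeta_z\to0$.

Along the trajectory $z$, the fields $\tilde Y_\pm$ converge to the positive fields of $\sigma_*P^0$ along $z_*$. So $\tilde u$ and $\tilde s$ are bounded on bounded time intervals. Since $\tilde k_\xi=O(1)$, so are $\tilde u_p$ and $\tilde s_p$, by \eqref{eq:model-qw}. Thus
\[
\tilde F=\alpha_\kappa\kappa^{-1}\Psi_{\zeta\zeta}\big(t,\zeta_z(t)+O(\kappa)\big)+O(1),
\]
and $\tilde Y_+\tilde Y_-\to\lambda_*e^{-2t}$ for $t\geq0$. We obtain
\[
\kappa\tilde N(z)=\alpha_\kappa\Big(\lambda_*\int e^{-2t}\Psi_{\zeta\zeta}(t,0)\,dt+o(1)\Big),
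\]
which is negative for small $\kappa$ by \eqref{eq:bad-sign}. The zeros $z$ were arbitrary, so for small $\kappa$ this holds at all of them. We fix such a $\kappa$, take $P_*=P^{\kappa,\alpha_\kappa}$, and approximate it by letting $\alpha$ increase to $\alpha_\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
Let $P_n\to P_*$ be given by Lemma \ref{lem:critical}, with Wronskians $W_n\to W_*$. The zero set $Z$ of $W_*$ is compact and non-empty. Fix $R\geq R_0$ so large that $|p|<R$, for $|t|\leq L$, on all trajectories near $Z$. By \eqref{eq:gap},
\[
I_R(P_n)=\int_{\R^2}\frac{N_{n,R}(z)}{W_n(z)}\,dz,\qquad N_{n,R}=\int\eta(p/R)\,Y_+Y_-F\,dt.
\]
The functions $N_{n,R}$ are supported in a fixed compact set. They converge uniformly, and near $Z$ their limit is the function $N$ of $P_*$. So there are a neighbourhood $U$ of $Z$ and $c>0$ such that, for large $n$, we have $N_{n,R}\leq-c$ on $U$ and $W_n\geq c$ outside $U$. Hence
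\[
I_R(P_n)\leq C-c\int_U\frac{dz}{W_n}.
\]
Now $W_*$ is smooth and non-negative, so $W_*(z)\leq C|z-z_0|^2$ near any $z_0\in Z$. In dimension $2$ this gives $\int_Udz/W_*=\infty$. By Fatou's lemma, $I_R(P_n)\to-\infty$, and we conclude with \eqref{eq:model-tail}.
\end{proof}

\section{Proof of the main theorem}

We return to the surface. On the unit tangent bundle $SM$, let $X$ be the geodesic vector field, $V$ the generator of the rotation of the fibres, and $H=[V,X]$. Then $[X,H]=KV$. Let $dm$ be the Liouville volume, of total mass $|SM|=2\pi\operatorname{Area}(g)$.

We use the following classical facts. An Anosov metric has no conjugate points \cite{Klingenberg}. Conversely, a metric without conjugate points is Anosov if no non-zero normal Jacobi field is bounded on $\R$ \cite{Eberlein}. The Anosov condition is open. The unstable and stable bundles are spanned by $H+uV$ and $H+sV$, where $u>s$ solve
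\[
Xy+y^2+K=0.
\]
The functions $u$ and $s$ are $C^1$ \cite{HK}, depend continuously on the metric in the uniform norm, and satisfy $u(-v)=-s(v)$. Pesin's formula reads $|SM|\,\hL=\int u\,dm$.

\begin{proposition}\label{prop:derivative}
Let $g$ be Anosov, and let $g_\tau=e^{2\rho_\tau}g$ be a smooth family of constant area, with $\rho_0=0$ and $\partial_\tau\rho_\tau|_{\tau=0}=\rho$. Then
\begin{equation}\label{eq:derivative}
|SM|\,\frac{d}{d\tau}\Big|_{\tau=0}\hL(g_\tau)=\int\Big[\rho u+\frac{uX\rho}{u-s}+\frac{\Delta\rho-\frac12H\rho\;V(u+s)}{u-s}\Big]dm.
\end{equation}
\end{proposition}

\begin{proof}
Identify the unit tangent bundles by rescaling. The geodesic vector field of $g_\tau$ is $e^{-\rho_\tau}X'$, where $X'=X+(H\rho_\tau)V$. Its Liouville volume is $e^{2\rho_\tau}dm$, and its curvature is $e^{-2\rho_\tau}(K-\Delta\rho_\tau)$. Let $u_\tau$ be its unstable solution and put $\hat u=e^{\rho_\tau}u_\tau$. Subtracting the two Riccati equations, we find that $f=\hat u-u$ solves
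\begin{equation}\label{eq:difference}
X'f+(\hat u+u)f=\Delta\rho_\tau+\hat u\,X\rho_\tau-H\rho_\tau\,Vu.
\end{equation}
There is a time $T$ such that the integral of $u$ over any orbit segment of length $T$ is at least $1$. By continuity, the same holds for $\hat u+u$ along the orbits of $X'$ when $\tau$ is small. Since $f$ is bounded, integrating \eqref{eq:difference} from the past gives $f=O(\tau)$ uniformly.

The function $1/(u-s)$ is $C^1$, and its derivative along $X$ is $(u+s)/(u-s)$. Multiply \eqref{eq:difference} by it and integrate by parts. The left-hand side becomes
\[
\int f\,\frac{\hat u-s}{u-s}\,dm+O(\tau^2)=\int f\,dm+O(\tau^2).
\]
Therefore
\[
\int f\,dm=\tau\int\frac{\Delta\rho+uX\rho-H\rho\,Vu}{u-s}\,dm+O(\tau^2).
\]
We have $|SM|\,\hL(g_\tau)=\int e^{\rho_\tau}\hat u\,dm$. Finally, the flip $v\mapsto-v$ shows that $Vu$ may be replaced by $Vs$ in the last integral, hence by their mean.
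\end{proof}

We now place a potential $P$, supported in $(-L,L)^2$, on the hyperbolic surface. Fix an injective complete geodesic $\gamma_0$, for instance a simple geodesic spiralling onto two boundary curves of an embedded pair of pants. In Fermi coordinates along $\gamma_0$,
\[
g_{\mathrm{hyp}}=\cosh^2\!x\,dt^2+dx^2.
\]
For small $\delta>0$, the rectangle $Q_\delta=\{|t|\leq L,\ |x|\leq L\delta\}$ is embedded, and its lifts to the hyperbolic plane are convex. We put $\xi=x/\delta$ and
\[
g^\delta=e^{2\phi}g_{\mathrm{hyp}},\qquad\phi=\delta^2P(t,\xi).
\]
Then $\|\phi\|_{C^1}=O(\delta)$. The curvature of $g^\delta$ is $-1$ outside $Q_\delta$, and inside it is
\begin{equation}\label{eq:curvature}
K=-k(t,\xi)+\delta^2r_\delta(t,\xi),
\end{equation}
where $r_\delta$ is bounded in $C^\infty$.

\begin{proposition}\label{prop:thin}
If $P$ is admissible, then $g^\delta$ is Anosov for small $\delta$. The derivative of $\hL$ along the normalized Ricci flow at $g^\delta$ tends to
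\[
\frac{I(P)}{2\pi^2|\chi(M)|}\qquad\text{as }\delta\to0.
\]
\end{proposition}

\begin{proof}
Constants may depend on $P$, but not on $\delta$. We write $X_P$, $u_P$, $s_P$ for the objects of \S\ref{sec:model}. Let $\theta$ be the angle of a unit vector with $\partial_t$. Over $Q_\delta$,
\begin{gather*}
Xt=e^{-\phi}\frac{\cos\theta}{\cosh x},\qquad p:=X\xi=e^{-\phi}\frac{\sin\theta}{\delta},\\
X\theta=e^{-\phi}\Big(\cos\theta\,(\tanh x+\phi_x)-\frac{\sin\theta}{\cosh x}\,\phi_t\Big).
\end{gather*}
It follows that $Xt$, $Xp$ and $\delta^{-1}X\theta$ are bounded in $C^1$ as functions of $(t,\xi,\theta)$. So $X^2p=O(1+|p|)$, and $X^2t$ and $X^2\theta$ are bounded.

Where $\cos\theta>0$ and $p$ is bounded, we use $(t,\xi,p)$ as coordinates. Then, uniformly as $\delta\to0$,
\begin{equation}\label{eq:convergence}
X\to X_P,\qquad-K\to k,\qquad-\delta HK\to k_\xi,\qquad\delta^{-2}dm\to dt\,d\xi\,dp.
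\end{equation}
Where $\cos\theta<0$, the same holds with the admissible potential $P(-t,-\xi)$, after rotating the coordinates by $\pi$.

\emph{Step 1: hyperbolicity.} A geodesic alternates between \emph{passages} through $Q_\delta$ and \emph{flights} outside it. Call a passage \emph{$R$-shallow} if $|p|\leq R$ throughout, and \emph{$R$-steep} otherwise. We have three facts.
\begin{enumerate}
\item Every flight lasts at least some $c_0>0$. Indeed, by convexity a flight between two passages joins two different lifts of $Q_\delta$.
\item For large $R$, an $R$-steep passage lasts at most $4L/R$, because $Xp$ is bounded.
\item For fixed $R$, an $R$-shallow passage has bounded length, and the flights before and after it have length tending to infinity, uniformly as $\delta\to0$. Otherwise, in the limit, a lift of $\gamma_0$ would meet a translate of its segment $\{|t|\leq L\}$ by a non-trivial deck transformation. This contradicts injectivity.
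\end{enumerate}

During a flight the Riccati equation is $\dot y=1-y^2$. Choose $c_1>0$ such that every flight sends $[\frac12,\frac32]$ into $[\frac12+c_1,\frac32-c_1]$. Then fix $R$ so large that a solution entering an $R$-steep passage in the smaller interval stays in $[\frac12,\frac32]$ during that passage.

A solution entering an $R$-shallow passage with value $1+o(1)$ stays $o(1)$-close to the model solution $u_P$, by \eqref{eq:convergence}. At the exit, $u_P>s_P=-1$. By compactness, the solution stays bounded and exits with a value at least $-1+c_2$, for some $c_2>0$. The flight that follows is long, so it brings the solution back to $1+o(1)$. The flight before a shallow passage is also long, so the entry condition is met.

By induction, a solution started with value $1$ at an entry time, or during an infinite past flight, exists and is bounded for all later times. It is at least $\frac12$, except on intervals of bounded length around the shallow passages, and these intervals are far apart. Letting the starting time tend to $-\infty$, we get along every geodesic a global solution $u$ with
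\begin{equation}\label{eq:growth}
|u|\leq C,\qquad\int_Ju\geq\frac{|J|}{3}-C\quad\text{for every time interval }J.
\end{equation}
Reversing time gives a global solution $s$, with the same bounds for $-s$. So there are two positive Jacobi fields, growing exponentially in opposite directions. Hence there are no conjugate points and no bounded non-zero normal Jacobi fields. The metric is Anosov, and $u,s$ are its unstable and stable solutions.

Fact (3) holds for every $R$. Therefore $u\to u_P$ and $s\to s_P$, uniformly on the part of $SQ_\delta$ where $\cos\theta>0$ and $p$ is bounded. On steep passages, $u-s\geq1$. Thus $u-s\geq1/C$ over all of $Q_\delta$.

\emph{Step 2: derivatives of $u$ and $s$.} Put $w=Vu$ and $q=Hu+uVu$. Differentiating the Riccati equation gives
\begin{equation}\label{eq:qw}
Xq+3uq=-HK,\qquad Xw+uw=-q.
\end{equation}
Since $HK=O(1/\delta)$, integration from the past and \eqref{eq:growth} show that $\delta q$ and $\delta w$ are bounded. By \eqref{eq:qw}, so are $\delta Xw$ and $\delta X^2w$.

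During flights $HK=0$. So at the entry of a shallow passage, $\delta q$ and $\delta w$ tend to $0$. During the passage, the system \eqref{eq:qw} for $(\delta q,\delta w)$ converges to \eqref{eq:model-qw}. The same reasoning applies to $s$, with time reversed. Hence
\[
\delta\,Vu\to\partial_pu_P,\qquad\delta\,Vs\to\partial_ps_P,
\]
uniformly where $\cos\theta>0$ and $p$ is bounded.

\emph{Step 3: the integral.} We apply \eqref{eq:derivative} with $\rho=\bar K-K$. The set $SQ_\delta$ has volume $O(\delta)$, and $\bar K=-1+O(\delta)$. So $\int\rho u\,dm=O(\delta)$. Also
\[
\int\frac{uX\rho}{u-s}\,dm=\int_{SQ_\delta}(1+K)\,X\Big(\frac{u}{u-s}\Big)dm=O(\delta).
\]
The remaining term of \eqref{eq:derivative} is supported over $Q_\delta$. There, by \eqref{eq:curvature},
\[
\Delta\rho=\delta^{-2}k_{\xi\xi}+O(1),\qquad H\rho=\delta^{-1}k_\xi\cos\theta-k_t\sin\theta+O(\delta).
\]
The two remainders contribute $O(\delta)$, since $V(u+s)=O(1/\delta)$. We are left with
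\[
\delta^{-2}\int_{SQ_\delta}\frac{k_{\xi\xi}-\frac12\big(k_\xi\cos\theta-\delta k_t\sin\theta\big)\,\delta V(u+s)}{u-s}\,dm.
\]
This integrand is invariant under $v\mapsto-v$. Split it using $\eta(p/R)$ and $1-\eta(p/R)$, where $R$ is now arbitrary and large.

By \eqref{eq:convergence} and Steps 1 and 2, the first part tends to $2I_R(P)$. To the second part we apply Lemma \ref{lem:ibp}, with $G=P_{\xi\xi}$, $P_\xi$ and $P_t$. The required bounds on the amplitudes come from the Riccati equation and Step 2. Since
\[
\int_{SQ_\delta\cap\{|p|\geq R\}}p^{-2}\,dm\leq C\delta\int_{|\sin\theta|\geq R\delta/2}\frac{\delta^2}{\sin^2\theta}\,d\theta\leq\frac{C\delta^2}{R},
\]
the second part is $O(1/R)$, uniformly in $\delta$. Let $\delta\to0$ and then $R\to\infty$. The right-hand side of \eqref{eq:derivative} tends to $2I(P)$, and $|SM|$ tends to $4\pi^2|\chi(M)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
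By Proposition \ref{prop:model}, there is an admissible $P$ with $-\epsilon/2\leq k\leq1+\epsilon/2$ and $I(P)<-2\pi^2|\chi(M)|A$. By \eqref{eq:curvature} and Proposition \ref{prop:thin}, the metric $g=g^\delta$ has all the required properties for small $\delta$.
\end{proof}

\section{Comparison with the topological entropy}\label{sec:top}

We finish by recalling why nothing similar happens for $\hT$. Let $g$ be Anosov, with measure of maximal entropy $\nu$. Along the normalized Ricci flow, the formula of Katok, Knieper and Weiss \cite{KKW} gives
\begin{equation}\label{eq:KKW}
\frac{d}{d\tau}\hT=-\hT\int(\bar K-K)\,d\nu.
\end{equation}
The Riccati equation, the Cauchy--Schwarz inequality, Ruelle's inequality and Katok's bound give in turn
\[
-\int K\,d\nu=\int u^2\,d\nu\geq\Big(\int u\,d\nu\Big)^2\geq\hT^2\geq-\bar K.
\]
So $\hT$ does not increase while the metric is Anosov. This is Manning's argument, and it does not use the sign of $K$.

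It is observed in \cite{BEHM} that the gap $\hT-\hL$ decreases along the flow for $1/6$-pinched metrics of non-constant curvature. This also fails for Anosov metrics. Indeed, for $\epsilon\leq1$ the metrics of Theorem \ref{thm:main} have $\hT\leq\sqrt2$ and $|\bar K-K|\leq3$. By \eqref{eq:KKW}, the derivative of $\hT$ is at least $-3\sqrt2$. Taking $A=5$, we obtain in every conformal class an Anosov metric at which the Ricci flow pulls the two entropies apart.

\end{document}
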